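\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\cc}{\mathbf{c}}

\numberwithin{equation}{section}

\title{Bounded Degree Generation Fails for Toric Ideals of Matching Polytopes}
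\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Polytopes on which linear optimization is easy often have toric varieties with equations of low degree. The standard example is the Birkhoff polytope, whose vertices are the perfect matchings of a complete bipartite graph. Diaconis and Eriksson conjectured that its toric ideal is generated in degree at most three \cite{DE06}, and Yamaguchi, Ogawa, and Takemura proved this \cite{YOT14}. Domokos and Jo\'o obtained the same bound for all flow polytopes \cite{DJ16}.

The natural next case is that of matchings in graphs that need not be bipartite. Let $G$ be a finite simple graph with edge set $E$, and let $\KK$ be a field. The \emph{matching polytope} $P_G\subset\RR^E$ is the convex hull of the indicator vectors $\chi_M$ of the matchings $M$ of $G$. Let $R$ be the standard graded polynomial ring over $\KK$ with one variable $T_M$ for each matching. The toric ideal $I_G$ of $P_G$ is the kernel of
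\[
\pi\colon R\longrightarrow \KK[s,\,t_e \mid e\in E],\qquad T_M\longmapsto s\prod_{e\in M}t_e .
\]
Write $\omega(G)$ for the largest degree of a minimal generator of $I_G$, with $\omega(G)=0$ if $I_G=0$. Mori, Motomura, Ohsugi, and Tsuchiya proposed that passing from bipartite graphs to all graphs costs only one degree.

\begin{conjecture}[\cite{MMOT25}]\label{con:MMOT}
Every graph $G$ satisfies $\omega(G)\leq 4$.
\end{conjecture}

This is equally a statement about edge colorings \cite{MMOT25}. A monomial of degree $d$ in $R$ records a proper $d$-edge-coloring of a multigraph supported on $G$. The conjecture predicts that any two such colorings of one multigraph are joined by a sequence of steps, each altering at most four color classes. We show that no constant can take the place of four, even for graphs that are as close to bipartite as possible.

\begin{theoremalpha}\label{thm:main}
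For every even $d\geq4$ there is a graph $G_d$ with $9d-1$ vertices and maximum degree three such that $G_d$ becomes bipartite after deleting one edge and $I_{G_d}$ has a minimal generator of degree $d$. In particular, Conjecture~\ref{con:MMOT} is false.
\end{theoremalpha}

Several known results had pointed toward a uniform bound.
\begin{enumerate}
\item If $G$ is bipartite then $\omega(G)\leq3$ \cite{DJ16,MMOT25}. In the language of colorings this is a theorem of Asratian and Mirumian \cite{AM91}.
\item In a simple graph, one spare color makes recoloring easy. Narboni's proof of Vizing's interchange conjecture shows that all edge colorings with one color more than the chromatic index are joined by steps involving two colors \cite{Nar23}.
\item The lattice generated by the perfect matchings of a graph is almost saturated. By a theorem of Lov\'asz, it contains twice every integer vector in its linear span \cite{Lov87}.
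\item The edge-coloring problem is well behaved on nearly bipartite graphs. Eggan and Plantholt determined the chromatic index of every multigraph that becomes bipartite after deleting a vertex \cite{EP86}.
\end{enumerate}

Our obstruction resembles the one by which Bruce disproved eventual nonstandard Koszulness for weighted Veronese rings \cite{Bru26}. She finds a lattice point $\cc$ that is the barycenter of three other points but is not the midpoint of two. No quadric can then alter the monomial $T_{\cc}^3$, so the barycentric relation is a minimal generator \cite[Lemma~2.1]{Bru26}. This cannot be used as it stands for $P_G$, because every lattice point of $P_G$ is a vertex. We work with a rigid \emph{set} rather than a rigid point. For $\mu\in\ZZ_{\geq0}^E$ and $d\geq1$, let
\[
\Lambda_d(\mu)\coloneqq\left\{T_{M_1}\cdots T_{M_d}\;\;\big|\;\;\chi_{M_1}+\cdots+\chi_{M_d}=\mu\right\}.
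\]
We call a set $\cA$ of matchings \emph{rigid for $\Lambda_d(\mu)$} if every monomial in $\Lambda_d(\mu)$ has either all or none of its factors indexed by $\cA$, and both alternatives occur. Bruce's configuration is the analogue in which $d=3$ and $\cA=\{\cc\}$. A rigid set forces a minimal generator of degree $d$, and our task is to construct one for arbitrarily large $d$.

\begin{example}
Let $G=K_{3,3}$, let $\mu$ equal $1$ on every edge, and identify perfect matchings with permutations of three letters. Then $\Lambda_3(\mu)$ has two elements, the product over the even permutations and the product over the odd ones. The even permutations form a rigid set, and the resulting generator is the familiar cubic equation of the Birkhoff polytope of $3\times 3$ matrices.
\end{example}

The graph $G_d$ is built around a ring of $d$ hexagons. In every coloring that we consider, each hexagon is coupled to exactly one of its two neighbors. The ring thus has two global states, and each color class by itself reveals the state. The hexagon is Holyer's inverting component \cite{Hol81} with one vertex removed, and rings of such components occur in Holyer's paper and in Loupekhine's snarks \cite{Isa76}. Leven and Galil extended Holyer's NP-completeness proof to more than three colors \cite{LG83}. The new ingredient here is the rigidity statement for $d$ colors, Proposition~\ref{prop:ring}. Closing up the ring in other ways gives smaller examples, as well as examples without parallel edges.

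\begin{corollaryalpha}\label{cor:variants}
Let $d\geq4$ be even.
\begin{enumerate}
\item If $n\geq 6d+2$ then $I_{K_n}$ has a minimal generator of degree $d$. Hence Conjecture~\ref{con:MMOT} fails for $K_n$ whenever $n\geq38$.
\item There is a simple $d$-regular graph with two proper $d$-edge-colorings that are not joined by any sequence of proper $d$-edge-colorings in which consecutive terms have a color class in common.
\end{enumerate}
\end{corollaryalpha}

Part (2) says that recoloring even $d-1$ of the $d$ classes at a time does not suffice. Since $G_d$ is only one edge away from being bipartite, classical extremal graph theory also shows that counterexamples are typical. Asymptotically, the bipartite graphs account for all graphs that satisfy the conjecture.

\begin{theoremalpha}\label{thm:density}
Fix $r\geq3$, and let $\cC_r(n)$ be the set of graphs $G$ on $\{1,\ldots,n\}$ with $\omega(G)\leq r$.
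\begin{enumerate}
\item The proportion of graphs in $\cC_r(n)$ that are bipartite tends to $1$ as $n\to\infty$.
\item For all large $n$, the maximum number of edges of a graph in $\cC_r(n)$ is $\lfloor n^2/4\rfloor$.
\item The proportion of all graphs on $\{1,\ldots,n\}$ with $\omega(G)\geq n/10$ tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{theoremalpha}

Proposition~\ref{prop:upper} shows that the linear growth in Theorem~\ref{thm:main} is optimal, up to a constant factor, among graphs of maximum degree three that are one edge away from bipartite. We do not determine the growth of $\omega(K_n)$, and we do not know whether it is bounded by a polynomial in $n$. We also make no claim that $38$ vertices are needed for a counterexample.

\section{The Hexagon Construction}

For $\mu\in\ZZ_{\geq0}^E$, let $G^\mu$ be the multigraph in which each edge $e$ of $G$ is replaced by $\mu(e)$ parallel copies. A \emph{$d$-coloring} will always mean a proper edge coloring with a palette of $d$ colors. The color classes of a $d$-coloring of $G^\mu$ are matchings of $G$, and the product of the corresponding variables lies in $\Lambda_d(\mu)$. Every element of $\Lambda_d(\mu)$ arises in this way. We will often use the fact that every color appears at each vertex of degree $d$. Let $\mfm\subset R$ be the ideal generated by the variables.

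\begin{lemma}[Rigid Set Obstruction]\label{lem:obstruction}
If some set $\cA$ of matchings of $G$ is rigid for $\Lambda_d(\mu)$, then $I_G$ has a minimal generator of degree $d$. The same holds for $I_{G'}$ whenever $G'$ contains $G$ as a subgraph.
\end{lemma}

\begin{proof}
Call a monomial of $\Lambda_d(\mu)$ \emph{marked} if all of its factors are indexed by $\cA$. Let $\lambda\colon R_d\to\KK$ be the linear functional that adds up the coefficients of the marked monomials. By hypothesis $\Lambda_d(\mu)$ contains a marked monomial $f$ and an unmarked monomial $g$. Then $f-g\in I_G$ and $\lambda(f-g)=1$.

The vector space $(\mfm I_G)_d$ is spanned by the binomials $T_Mf'-T_Mg'$, where $f'$ and $g'$ are monomials of degree $d-1$ with $\pi(f')=\pi(g')$. The two terms of such a binomial are either both outside $\Lambda_d(\mu)$ or both inside it. In the second case, rigidity says that each term is marked exactly when $M\in\cA$. So $\lambda$ vanishes on $(\mfm I_G)_d$. Hence $f-g\notin\mfm I_G$, which means that $f-g$ is a minimal generator.

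For the last assertion, extend $\mu$ by zero to the edges of $G'$. This does not change $\Lambda_d(\mu)$.
\end{proof}

From now on $d\geq4$ is even, and indices $i$ are taken in $\ZZ/d\ZZ$, so that their parity is well defined. We define a graph $F_d$ and a multiplicity vector $\mu$. For each $i$, the graph has the following edges (see Figure~\ref{fig:hexagon}).
\begin{itemize}
\item A hexagon with vertices $D_i,A_i,X_i,C_i,B_i,Y_i$ in cyclic order. Its edges $D_iA_i$, $X_iC_i$, and $B_iY_i$ are \emph{heavy}.
\item Two edges $p_i=C_iA_{i+1}$ and $q_i=D_iB_{i+1}$, which together form \emph{link $i$}.
\item Two \emph{legs} $x_i$ and $y_i$, which join $X_i$ and $Y_i$ to two new leaves. We call them even or odd according to the parity of $i$.
\end{itemize}
Set $\mu=d-2$ on the heavy edges and $\mu=1$ on all other edges. Each of the $6d$ hexagon vertices has degree $d$ in $F_d^\mu$. There are $d$ even legs and $d$ odd legs.

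\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1pt,minimum size=7mm,font=\small}]
\node[v] (D) at (120:1.4) {$D_i$};
\node[v] (A) at (60:1.4) {$A_i$};
\node[v] (X) at (0:1.4) {$X_i$};
\node[v] (C) at (300:1.4) {$C_i$};
\node[v] (B) at (240:1.4) {$B_i$};
\node[v] (Y) at (180:1.4) {$Y_i$};
\draw[line width=2.5pt] (D)--(A) (X)--(C) (B)--(Y);
\draw (A)--(X) (C)--(B) (Y)--(D);
\draw (D)--(120:2.3) node[left] {$q_i$};
\draw (A)--(60:2.3) node[right] {$p_{i-1}$};
\draw (X)--(0:2.3) node[right] {$x_i$};
\draw (C)--(300:2.3) node[right] {$p_i$};
\draw (B)--(240:2.3) node[left] {$q_{i-1}$};
\draw (Y)--(180:2.3) node[left] {$y_i$};
\end{tikzpicture}
\caption{The $i$-th hexagon of $F_d$. Thick edges have multiplicity $d-2$.}
\label{fig:hexagon}
\end{figure}

A $d$-coloring of $F_d^\mu$ is \emph{admissible} if the even legs have pairwise distinct colors. We write $[e]$ for the color of an edge $e$ of multiplicity one. Each end of a heavy edge meets two such edges, and they carry the two colors missing from the heavy edge. Thus every $d$-coloring satisfies
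\begin{equation}\label{eq:heavy}
\begin{aligned}
\{[q_i],[Y_iD_i]\}&=\{[p_{i-1}],[A_iX_i]\},\\
\{[x_i],[A_iX_i]\}&=\{[p_i],[C_iB_i]\},\\
\{[q_{i-1}],[C_iB_i]\}&=\{[y_i],[Y_iD_i]\},
\end{aligned}
\end{equation}
where each of the six sets has two elements. Conversely, any assignment of colors to the edges of multiplicity one that satisfies these conditions extends to a $d$-coloring, by giving each heavy edge the other $d-2$ colors.

\begin{proposition}\label{prop:ring}
In an admissible coloring of $F_d^\mu$, each color appears on exactly one even leg and exactly one odd leg. Moreover, there is an $\epsilon\in\{0,1\}$ such that
\begin{equation}\label{eq:type}
[x_i]=[x_{i+1}]\quad\text{and}\quad[y_i]=[y_{i+1}]\qquad\text{for all } i\equiv\epsilon\pmod 2.
\end{equation}
Both values of $\epsilon$ occur.
\end{proposition}

\begin{proof}
Each color appears on exactly one even leg, since there are $d$ even legs and their colors are distinct. Each color class covers all $6d$ hexagon vertices, so it contains an even number of legs. It therefore contains at least one odd leg. There are only $d$ odd legs, so it contains exactly one. In particular, two different legs of the same parity never have the same color.

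Next we examine a single hexagon. Put $\alpha=[A_iX_i]$, $\beta=[C_iB_i]$, and $\gamma=[Y_iD_i]$. If $\beta\notin\{\alpha,\gamma\}$, then the last two lines of \eqref{eq:heavy} give $[x_i]=\beta=[y_i]$, which is impossible. This leaves three cases, and in each of them \eqref{eq:heavy} determines which of the outgoing edges share a color.
\begin{enumerate}
\item[(a)] If $\alpha=\beta\neq\gamma$, then $[p_{i-1}]=[q_{i-1}]=\gamma$, $\;[x_i]=[p_i]$, and $[y_i]=[q_i]=\beta$.
\item[(b)] If $\beta=\gamma\neq\alpha$, then $[p_i]=[q_i]=\alpha$, $\;[x_i]=[p_{i-1}]=\beta$, and $[y_i]=[q_{i-1}]$.
\item[(c)] If $\alpha=\beta=\gamma$, then $[p_{i-1}]=[q_i]$, $\;[x_i]=[p_i]$, and $[y_i]=[q_{i-1}]$.
\end{enumerate}
Say that link $j$ is \emph{closed} if $[p_j]=[q_j]$, and \emph{open} otherwise. We claim that for every $i$, exactly one of the links $i-1$ and $i$ is open, and that if $j$ denotes this link then
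\begin{equation}\label{eq:open}
[x_i]=[p_j]\quad\text{and}\quad[y_i]=[q_j].
\end{equation}
It is enough to show that one of the two links is closed and that the other satisfies \eqref{eq:open}, because $[x_i]\neq[y_i]$ then forces the latter to be open. In cases (a) and (b) this is immediate.

Suppose that hexagon $i$ is in case (c). If link $i-1$ is closed, then $[y_i]=[q_{i-1}]=[p_{i-1}]=[q_i]$, so \eqref{eq:open} holds with $j=i$. If link $i$ is closed, then $[x_i]=[p_i]=[q_i]=[p_{i-1}]$, so \eqref{eq:open} holds with $j=i-1$. It remains to rule out that both links are open. If link $i-1$ is open, then hexagon $i-1$ is in case (a) or (c), and so $[x_{i-1}]=[p_{i-1}]$. If link $i$ is open, then hexagon $i+1$ is in case (b) or (c), and so $[y_{i+1}]=[q_i]$. Together these give
\[
[x_{i-1}]=[p_{i-1}]=[q_i]=[y_{i+1}].
\]
But $x_{i-1}$ and $y_{i+1}$ are different legs of the same parity. This contradiction proves the claim.

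By the claim, open and closed links alternate around the ring. Let $\epsilon$ be the parity of the open ones. For $i\equiv\epsilon$, applying \eqref{eq:open} to hexagons $i$ and $i+1$ gives $[x_i]=[p_i]=[x_{i+1}]$ and $[y_i]=[q_i]=[y_{i+1}]$, which is \eqref{eq:type}.

Finally, fix either value of $\epsilon$ and assign colors from $\ZZ/d\ZZ$ as follows.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
 & $p_i$ & $q_i$ & $x_i$ & $y_i$ & $A_iX_i$ & $C_iB_i$ & $Y_iD_i$\\
\midrule
$i\equiv\epsilon$ & $i$ & $i+1$ & $i$ & $i+1$ & $i+1$ & $i+1$ & $i$\\
$i\not\equiv\epsilon$ & $i+1$ & $i+1$ & $i-1$ & $i$ & $i+1$ & $i-1$ & $i-1$\\
\bottomrule
\end{tabular}
\end{center}
If $i\equiv\epsilon$, then $[p_{i-1}]=[q_{i-1}]=i$, and all six sets in \eqref{eq:heavy} equal $\{i,i+1\}$. If $i\not\equiv\epsilon$, then $[p_{i-1}]=i-1$ and $[q_{i-1}]=i$. In this case both sides of the first two lines of \eqref{eq:heavy} equal $\{i-1,i+1\}$, and both sides of the third equal $\{i-1,i\}$. All of these sets have two elements because $d\geq4$, so the assignment extends to a $d$-coloring. The table shows that this coloring is admissible and satisfies \eqref{eq:type}.
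\end{proof}

We call $\epsilon$ the \emph{type} of the admissible coloring. Say that a set of edges is \emph{forward} if it contains $\{x_i,x_{i+1}\}$ or $\{y_i,y_{i+1}\}$ for some even $i$.

\begin{remark}\label{rem:one-class}
In a coloring of type $0$ every color class is forward, and in a coloring of type $1$ none is. Indeed, consider the class whose unique even leg is $x_i$. Its unique odd leg is $x_{i+1}$ in type $0$ and $x_{i-1}$ in type $1$, and these legs differ because $d\geq4$. The same reasoning applies to the class of $y_i$. In particular the type is well defined, and any one color class determines it.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the even legs as $\ell_1,\ldots,\ell_d$, with the $d/2$ legs $x_i$ first and the $d/2$ legs $y_i$ last. Let $z_j$ be the leaf of $\ell_j$. We obtain $G_d$ from $F_d$ by adding new vertices $m_1,\ldots,m_{d-1}$ and the edges of the path
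\[
z_1,\ m_1,\ z_2,\ m_2,\ \ldots,\ m_{d-1},\ z_d.
\]
This graph is simple, has maximum degree three, and has $6d+2d+(d-1)=9d-1$ vertices. Extend $\mu$ by setting $\mu(z_jm_j)=d-j$ and $\mu(m_jz_{j+1})=j$. Every vertex of the path then has degree $d$ in $G_d^\mu$.

In a $d$-coloring of $G_d^\mu$, each color class matches the $d-1$ vertices $m_j$ to $d-1$ of the vertices $z_j$, and it covers the remaining $z_j$ by a leg. Each color thus appears on exactly one even leg, so the restriction to $F_d^\mu$ is admissible. Conversely, every admissible coloring extends to $G_d^\mu$: give the copies of $m_jz_{j+1}$ the colors $[\ell_1],\ldots,[\ell_j]$, and give the copies of $z_jm_j$ the colors $[\ell_{j+1}],\ldots,[\ell_d]$. By Proposition~\ref{prop:ring} and Remark~\ref{rem:one-class}, the forward matchings of $G_d$ form a rigid set for $\Lambda_d(\mu)$. Lemma~\ref{lem:obstruction} now gives a minimal generator of degree $d$.

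It remains to find an edge whose deletion leaves a bipartite graph. For even $i$, paint $A_i,C_i,Y_i$ black and $D_i,X_i,B_i$ white. For odd $i$, do the opposite. Every hexagon edge and every edge $p_i$ or $q_i$ then joins a black vertex to a white one. Paint each leaf of $F_d$ oppositely to its neighbor in the hexagon, so that $z_j$ is black for $j\leq d/2$ and white for $j>d/2$. Paint $m_j$ oppositely to $z_j$. The only edge whose ends are painted alike is $m_{d/2}z_{d/2+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variants}]
Form $H_d$ from $F_d$ by merging the leaves of the even legs into one vertex and the leaves of the odd legs into another. This is a simple graph on $6d+2$ vertices, and $H_d^\mu$ is $d$-regular. By the first assertion of Proposition~\ref{prop:ring}, the $d$-colorings of $H_d^\mu$ are exactly the admissible colorings of $F_d^\mu$. So the forward matchings are again rigid for $\Lambda_d(\mu)$. Since $H_d$ is a subgraph of $K_n$ for $n\geq6d+2$, Lemma~\ref{lem:obstruction} proves (1). The case $d=6$ gives the bound $38$.

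For (2) we use Meredith's construction \cite{Mer73}. Replace each vertex $v$ of $H_d^\mu$ by a copy of $K_{d,d-1}$, and attach the $d$ edges at $v$ to the $d$ vertices of the larger side, one to each. The resulting graph $H'$ is simple and $d$-regular. In a $d$-coloring of $H'$, each color matches the smaller side of each copy into the larger side, so it appears on exactly one of the $d$ attached edges. Hence the coloring restricts to a $d$-coloring of $H_d^\mu$, and so it has a type.

Conversely, every $d$-coloring of $H_d^\mu$ extends to $H'$. To see this, take a $d$-coloring of $K_{d,d}$, permute the colors so that the edges at one vertex agree with the attached edges, and delete that vertex. Thus $H'$ has colorings of both types. By Remark~\ref{rem:one-class}, two colorings with a common color class have the same type. Colorings of different types are therefore not joined by a sequence as in the statement.
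\end{proof}

We now show that graphs of the kind in Theorem~\ref{thm:main} cannot give faster than linear growth. The reason is that their matching polytopes are normal. Normality also follows from \cite{EP86}, but for a single extra edge there is a short direct argument.

\begin{proposition}\label{prop:upper}
Suppose that $G$ becomes bipartite after deleting one edge. Then $R/I_G$ is normal and $\omega(G)\leq|E|+1$. In particular, $d\leq\omega(G_d)\leq12d-1$.
\end{proposition}

\begin{proof}
Let $e=uv$ be an edge such that $B=G-e$ is bipartite. We show that every lattice point $\eta$ of $kP_G$ is a sum of $k$ indicator vectors of matchings. Put $t=\eta(e)$, and let $\eta'$ be the restriction of $\eta$ to $B$. For a vector $\nu$ indexed by the edges of $B$, let $\deg_\nu(w)$ be the sum of its entries on the edges at $w$. Consider the system
\[
0\leq\nu\leq\eta',\qquad \deg_\nu(u)=\deg_\nu(v)=0,\qquad \deg_{\eta'}(w)-(k-t)\leq\deg_\nu(w)\leq t\quad\text{for all vertices } w.
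\]
Write $\eta=\sum_M c_M\chi_M$ with $c_M\geq0$ and $\sum_M c_M=k$. The matchings that contain $e$ have total weight $t$, so $\sum_{M\ni e}c_M\chi_{M\setminus\{e\}}$ is a real solution. The incidence matrix of a bipartite graph is totally unimodular, so there is also an integer solution $\nu$. By K\H{o}nig's edge-coloring theorem, $\nu$ is a sum of $t$ matchings of $B$ that avoid $u$ and $v$, and $\eta'-\nu$ is a sum of $k-t$ matchings of $B$. Adding $e$ to each of the first $t$ matchings decomposes $\eta$.

It follows that $R/I_G$ is the Ehrhart ring of $P_G$, a normal semigroup ring of dimension $|E|+1$. Such a ring is Cohen--Macaulay, and its canonical module is spanned by the interior monomials \cite[Theorem~6.3.5]{BH98}. Its $a$-invariant is therefore negative, and its Castelnuovo--Mumford regularity is at most $|E|$. Hence $I_G$ is generated in degrees at most $|E|+1$. Finally, $G_d$ has $6d+2d+2d+(2d-2)=12d-2$ edges.
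\end{proof}

\begin{remark}
Since $H_d^\mu$ is $d$-regular, the generator obtained from it involves only perfect matchings. The proof of Lemma~\ref{lem:obstruction} applies without change to the toric ideal of the perfect matching polytope of $H_d$, so these ideals are not generated in bounded degree either.
\end{remark}

\section{Abundance of Counterexamples}

By Lemma~\ref{lem:obstruction} and the proof of Theorem~\ref{thm:main}, every graph that contains $G_d$ as a subgraph has $\omega\geq d$. Theorem~\ref{thm:density} thus reduces to finding copies of $G_d$. Call a graph $F$ \emph{edge-critical} if it is not bipartite but becomes bipartite after deleting some edge, and call a graph \emph{$F$-free} if it has no subgraph isomorphic to $F$. We use two results about a fixed edge-critical graph $F$.
\begin{enumerate}
\item[(i)] The proportion of $F$-free graphs on $\{1,\ldots,n\}$ that are bipartite tends to $1$ as $n\to\infty$. This is due to Pr\"omel and Steger \cite{PS92}.
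\item[(ii)] For all large $n$, an $F$-free graph on $n$ vertices has at most $\lfloor n^2/4\rfloor$ edges. This is due to Simonovits \cite{Sim68}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Choose an even $d>r$. The graph $G_d$ is not bipartite, since $\omega(G_d)\geq4$, so it is edge-critical by Theorem~\ref{thm:main}. Every graph in $\cC_r(n)$ is $G_d$-free, and every bipartite graph on $\{1,\ldots,n\}$ lies in $\cC_r(n)$ because $r\geq3$. Part (1) now follows from (i). Part (2) follows from (ii), with equality attained by the balanced complete bipartite graph.

For (3), let $d$ be the least even integer with $d\geq n/10$, and take $n$ large enough that $d\geq4$ and $9d-1\leq19n/20$. We embed $G_d$ greedily in a random graph. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be independent random graphs on $\{1,\ldots,n\}$, each containing every pair independently with probability $1/6$. Their union contains each pair independently with probability at most $1/2$. It therefore suffices to show that the union contains $G_d$ with probability tending to $1$.

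Order the vertices of $G_d$. Since the maximum degree is three, we can give each edge a label $\tau\in\{1,2,3\}$ so that edges with the same earlier endpoint have different labels. We define an embedding $\varphi$ one vertex at a time. To place $w$, we look for an unused vertex $x$ such that $\{\varphi(v),x\}\in\Gamma_{\tau(vw)}$ for every earlier neighbor $v$ of $w$.

None of these tests has been made before. Every test involves one vertex that is used and one that is unused at the time. As $x$ is still unused, an earlier test of $\{\varphi(v),x\}$ must have come from another edge with earlier endpoint $v$, and that edge has a different label. So, conditionally on all previous steps, the unused vertices succeed independently, each with probability at least $6^{-3}$. At least $n/20$ vertices are unused at every step. The procedure thus fails with probability at most
\[
n\left(1-6^{-3}\right)^{n/20},
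\]
which tends to $0$. When it succeeds, the graph contains $G_d$ and has $\omega\geq d\geq n/10$.
\end{proof}

\begin{remark}
Taking $r=4$ shows that, for large $n$, the complete bipartite graph $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ satisfies Conjecture~\ref{con:MMOT}, while every graph on $n$ vertices with more edges violates it.
\end{remark}

\end{document}
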